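\documentclass[10pt,twoside,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}^{1}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\IR}{\mathfrak{I}_{R}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Funnels and boundary points of minimal sets]
{A short proof of the classification of boundary points of minimal continuously Hutchinson invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An operator $T=Q(z)\frac{d}{dz}+P(z)$ with polynomial coefficients, not both constant, has a smallest continuously Hutchinson invariant set. Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar classified the boundary points of this set. The main step is to show that, at a boundary point off the roots of $PQ$ and off the curve of inflections of the field $\frac{Q(z)}{P(z)}\partial_z$, either the trajectory or its tangent ray meets the set again, possibly at infinity.
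\par
We give a short proof of the classification. A point violating this alternative is enclosed in an explicit open region, bounded by a convex and a concave graph, and the region is removed from the set. The argument makes no use of the curve of inflections, so the alternative holds on that curve as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a linear differential operator
\begin{equation}\label{eq:T}
T=Q(z)\frac{d}{dz}+P(z),
\end{equation}
where $P$ and $Q$ are nonzero polynomials of degrees $p$ and $q$, and $p+q\geq 1$. A nonempty closed set $S\subset\bC$ is \emph{continuously Hutchinson invariant} (\emph{invariant} below) if, whenever $u\in S$ and $t\geq 0$, the function $T[(z-u)^t]$ is identically zero or has no zeros outside $S$.

These sets were introduced in \cite{AHN+24}, in connection with the inverse P\'olya--Schur problem of \cite{ABS}. Put $R=Q/P$, and let $\Z$ be the set of roots of $PQ$. The \emph{associated ray} of a point $z\notin\Z$ is
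\[
r(z)=\{z+tR(z)\mid t\geq 0\}.
\]
The identity $T[(z-u)^t]=(z-u)^{t-1}P(z)\,(z+tR(z)-u)$ translates invariance into a property of these rays.

\begin{theorem}[Theorem 3.18 in \cite{AHN+24}]\label{thm:rays}
A closed set $S\subset\bC$ is invariant exactly when $\Z\subset S$ and $r(z)\cap S=\emptyset$ for all $z\notin S$.
\end{theorem}

In particular, the intersection of all invariant sets is invariant. It is called the \emph{minimal set} $\mathrm{M}^T_{CH}$, and we write $M$ for it. Its boundary points were classified by Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar \cite{AHN+26}. Our purpose is to give a simpler proof of their theorem. Theorem~\ref{thm:rays} is the only fact about invariant sets that we take from the literature.

\subsection{Main results}

We follow the terminology of \cite{AHN+26}, and quote its statements by their numbers in the arXiv version.

\begin{definition}
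The \emph{curve of inflections} $\IR$ of the field $R(z)\partial_z$ is the closure in $\bC$ of the set $\{\Im R'=0\}$. A point of $\IR$ is \emph{singular} if more than one branch passes through it. A non-singular point belongs to the \emph{tangency locus} $\mathfrak{T}_R$ if the field is tangent to $\IR$ there, and to the \emph{transverse locus} $\IR^{\ast}$ otherwise. A straight line is \emph{$R$-invariant} if the field is tangent to it wherever it is defined.
\end{definition}

So that $\IR$ is not the whole plane, we assume that $R'$ is not a real constant. No case treated in \cite{AHN+26} is lost in this way, see Remark~\ref{rem:degenerate}.

Let $\bC\cup\bS$ be the compactification of the plane by the circle of directions: $u_n$ tends to $\theta\in\bS$ if $|u_n|\to\infty$ and $\arg u_n\to\theta$. A bar over a set denotes its closure in $\bC\cup\bS$.

\begin{definition}
For $z\in M\setminus\Z$, let $\gamma_z^+$ be the forward trajectory of $z$ under $R(z)\partial_z$, and set
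\[
\Gamma(z)=\bigl(\gamma_z^+\setminus\{z\}\bigr)\cap\overline{M},
\qquad
\Delta(z)=\bigl(\overline{r(z)}\setminus\{z\}\bigr)\cap\overline{M}.
\]
If moreover $z\in\IR$ and $u\in\Delta(z)$, the number $R'(z)+\frac{R(z)}{u-z}$ is real (the second term is read as $0$ for $u\in\bS$). We put $u$ in $\Delta^+(z)$ if this number is $\geq 0$, and in $\Delta^-(z)$ if it is $\leq 0$.
\end{definition}

\begin{theorem}[Theorem 1.9 in \cite{AHN+26}]\label{thm:classification}
Let $T$ be given by \eqref{eq:T}, and put $d=3p+q-1$. Every point $z\in\partial M$ falls into one of the following classes:
\begin{itemize}
\item the roots of $PQ$, of which there are at most $p+q$;
\item the singular points of $\IR$, of which there are at most $2d$;
\item the tangency locus $\mathfrak{T}_R$, which is made of:
  \begin{itemize}
  \item segments, half-lines and lines, lying on at most $p+q+1$ lines;
  \item at most $2d^2$ isolated points;
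  \end{itemize}
\item the transverse locus $\IR^{\ast}$, where $z$ has one of four types:
  \begin{itemize}
  \item \emph{bouncing}, if $\Delta^+(z)\neq\emptyset$ and $\Gamma(z)\cup\Delta^-(z)\neq\emptyset$;
  \item \emph{switch}, if $\Delta^+(z)\neq\emptyset$ and $\Gamma(z)\cup\Delta^-(z)=\emptyset$;
  \item \emph{$C^1$-inflection}, if $\Delta^+(z)=\emptyset$, $\Delta^-(z)\neq\emptyset$ and $\Gamma(z)=\emptyset$;
  \item \emph{$C^2$-inflection}, if $\Delta^+(z)=\emptyset$, and $\Delta^-(z)=\emptyset$ or $\Gamma(z)\neq\emptyset$;
  \end{itemize}
\item the complement of $\IR$, where $z$ has one of three types:
  \begin{itemize}
  \item \emph{local}, if $\Gamma(z)\neq\emptyset$ and $\Delta(z)=\emptyset$;
  \item \emph{global}, if $\Gamma(z)=\emptyset$ and $\Delta(z)\neq\emptyset$;
  \item \emph{extruding}, if $\Gamma(z)\neq\emptyset$ and $\Delta(z)\neq\emptyset$.
  \end{itemize}
\end{itemize}
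\end{theorem}

The numerical bounds are degree counts, and the four types on $\IR^{\ast}$ are exhaustive by their definition. The difficulty lies in the last item, which says that $\Gamma(z)$ and $\Delta(z)$ are never both empty off $\Z\cup\IR$. We prove this with no condition involving $\IR$.

\begin{theorem}\label{thm:alternative}
Let $z_0\in M\setminus\Z$. If $\Delta(z_0)=\emptyset$, then every initial arc of $\gamma_{z_0}^+$ contains a point of $\Gamma(z_0)$.
\end{theorem}

In \cite{AHN+26}, the corresponding step is Proposition~4.7. It rests on a theory of curvilinear triangles called \emph{horns} (Section~3.3 there). One shows that certain horns avoid $M$, that there are \emph{small} horns of locally uniform size, in which $\arg R$ is monotone along rays, and that small horns can be removed. The two sides of the trajectory are then treated separately, by moving a horn (Lemmas~4.8 and~4.9). Points of $\IR^{\ast}$ require a further argument (Proposition~5.5).

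Our proof removes a single open set containing $z_0$. In suitable coordinates, in which the trajectory is a convex graph $y=g(x)$, this set is the \emph{funnel}
\[
-\eta<x<a,\qquad -\delta e^{x/a}<y<g(x)+\delta e^{x/a}.
\]
One chain of inequalities, \eqref{eq:trap}, shows that associated rays can leave it only through its right end. Only a Lipschitz bound on the slope of the field is needed, and no monotonicity of $\arg R$. This is why inflection points cause no trouble.

Several ingredients are borrowed. Contradicting minimality by removing an open set is the idea of \cite[Lemma~3.26]{AHN+26}, and the region to which our funnels shrink is essentially a horn. The degree counts follow \cite[Section~3.2]{AHN+26} and are included for completeness; see also \cite{ST}. Fences and funnels are classical tools for solutions of differential equations \cite{HW}, and the monotonicity of a short Euler step is standard. What we add is a funnel with one convex and one concave side around the horn, which traps rays as well as trajectories.

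The paper \cite{AHN+26} also describes the shape of $\partial M$ near the various singular types, and bounds the number of switch and inflection points. These are separate results, which are not used in the proof of the classification, and we do not revisit them.

\subsection{Organization of the paper}

\begin{itemize}
\item In Section~\ref{sec:prelim}, we dispose of the degenerate operators and record a compactness lemma.
\item In Section~\ref{sec:local}, we count the special points of $\IR$ and construct the funnels.
\item In Section~\ref{sec:classification}, we prove Theorems~\ref{thm:alternative} and~\ref{thm:classification}.
\item In Section~\ref{sec:arcs}, which is a complement, we describe $\partial M$ near points of local type and along $R$-invariant lines.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

\subsection{Degenerate operators}

\begin{remark}\label{rem:degenerate}
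Suppose that $R'$ is a real constant. If $R$ is constant, or $R=\lambda(z-\alpha)$ with $\lambda>0$, then $\Z$ is covered by finitely many $R$-invariant lines. Their union is invariant by Theorem~\ref{thm:rays}, so $M$ has empty interior, a case excluded throughout \cite{AHN+26}. If $R=\lambda(z-\alpha)$ with $\lambda<0$, then every associated ray contains $\alpha\in\Z$, so $M=\bC$ has no boundary.
\end{remark}

\subsection{Rays of nearby points}

\begin{lemma}\label{lem:V}
Let $z_0\in M\setminus\Z$ satisfy $\Delta(z_0)=\emptyset$, and let $a>0$. Then $z_0$ has an open neighborhood $V\subset\bC\setminus\Z$ such that
\[
r(z)\cap M\subset\{u\mid |u-z_0|<a\}\quad\text{for all } z\in V.
\]
\end{lemma}

\begin{proof}
Otherwise there are $z_n\to z_0$ and $t_n\geq 0$ such that $u_n=z_n+t_nR(z_n)$ lies in $M$ and $|u_n-z_0|\geq a$. Along a subsequence, $t_n$ converges in $(0,+\infty]$. Then $u_n$ converges in $\bC\cup\bS$ to a point of $\Delta(z_0)$, a contradiction.
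\end{proof}

\section{Local analysis of the vector field}\label{sec:local}

\subsection{Curve of inflections}

\begin{proposition}\label{prop:counts}
The following statements hold:
\begin{enumerate}
\item $\IR$ has at most $2d$ singular points;
\item there are at most $p+q+1$ $R$-invariant lines, and they lie in $\IR$;
\item at most $2d^2$ points of $\mathfrak{T}_R$ lie outside these lines.
\end{enumerate}
\end{proposition}

\begin{proof}
If a line $z_1+v\bR$ is $R$-invariant, then $R(z_1+tv)/v$ is real for real $t$. Differentiating in $t$ shows that the line lies in $\IR$. If $R'$ is a non-real constant, then $\IR$ is empty and we are done, so let $R'$ be non-constant. We may assume $P$ and $Q$ coprime, since cancelling a common factor preserves $R$ and lowers the bounds. Write
\[
R'=\frac{A}{P^2},\qquad R''=\frac{C}{P^3},\qquad \deg A\leq p+q-1,\quad \deg C\leq 2p+q-2.
\]
At a point of the Riemann sphere where $R'$ has local degree $k$ and value in $\bR\cup\{\infty\}$, the set $\IR$ has the equation $\Im\zeta^k=0$ in a suitable local coordinate $\zeta$. It therefore has exactly $k$ branches there.

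(1) The singular points are thus the poles of $R$ and the zeros of $R''$ on $\IR$. They are roots of the nonzero polynomial $PC$, whose degree is at most $d-1$.

(2) Distinct lines in $\IR$ give distinct branches at $\infty$, so their number is at most the local degree $k$ of $R'$ at $\infty$. If $q\geq p+2$, then $k=q-p-1$. Otherwise $R$ is the sum of an affine function and a nonzero proper fraction with denominator $P$. This fraction vanishes at $\infty$ to order at most $p$, so $k\leq p+1$.

(3) Consider the real polynomials in two variables
\[
F=\Im\bigl(A\overline{P}^{2}\bigr)=|P|^4\Im R',
\qquad
G=\Im\bigl(QC\overline{P}^{4}\bigr)=|P|^8\Im(RR''),
\]
of degrees at most $d$ and $2d$. The derivative of $\Im R'$ along the field is $\Im(RR'')$. Hence a non-singular point of $\IR$ lies in $\mathfrak{T}_R$ exactly when $G$ vanishes at it.

Let $z\in\mathfrak{T}_R$. Since $P(z)R''(z)\neq0$, we have $\nabla F(z)\neq0$. So exactly one real irreducible factor $F_j$ of $F$ vanishes at $z$, and $\IR=\{F_j=0\}$ near $z$. If $F_j$ divides $G$, then a short open arc of $\IR$ ending at $z$ is part of a trajectory $\gamma$. This arc is straight, because $\ddot\gamma=R'(\gamma)\dot\gamma$ is a real multiple of $\dot\gamma$. By analyticity, the line containing it is $R$-invariant.

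Every point counted in (3) is therefore a common zero of $G$ and of a factor $F_j$ coprime to $G$. By B\'ezout's theorem, there are at most $2d\sum_j\deg F_j\leq 2d^2$ such points.
\end{proof}

\subsection{Funnels}\label{sub:funnels}

\subsubsection{Definitions}

Fix $z_0\notin\Z$, and take Cartesian coordinates $(x,y)$ with origin $z_0$ in which $r(z_0)$ is the non-negative $x$-axis. Near the origin, the associated rays point to the right and their slope $s(x,y)$ is real-analytic. The trajectory through the origin is the graph of a real-analytic function $g$, with
\[
g'(x)=s(x,g(x)),\qquad g(0)=g'(0)=0.
\]
Being analytic, $g''$ does not change sign on some interval to the right of $0$. We orient the $y$-axis so that $g''\geq0$ there. Then every sufficiently small $a>0$ has the following properties:
\begin{itemize}
\item[(a)] the square $[-a,a]^2$ is disjoint from $\Z$, the rays of its points are directed to the right, and $|\partial_y s|\leq\frac1{2a}$ on it;
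\item[(b)] $|g(x)|\leq|x|/2$ on $[-a,a]$, and $g''\geq0$ on $[0,a]$.
\end{itemize}
We fix such a number $a$.

\begin{definition}
A \emph{funnel} is an open set
\[
U=\{(x,y)\mid -\eta<x<a,\ f_-(x)<y<f_+(x)\},
\]
where $0<\eta\leq a$ and the smooth functions $f_\pm\colon(-\eta,a)\to[-a,a]$ satisfy
\begin{equation}\label{eq:fences}
f_+''\geq0,\quad f_+'\geq s(x,f_+),
\qquad\quad
f_-''\leq0,\quad f_-'\leq s(x,f_-).
\end{equation}
\end{definition}

\subsubsection{Thin funnels exist}

Consider the compact region between the ray and the trajectory,
\[
H=\{(x,y)\mid 0\leq x\leq a,\ 0\leq y\leq g(x)\}.
\]

\begin{lemma}\label{lem:exist}
For every $\delta\in(0,a/6)$ there is $\eta\in(0,\delta]$ such that
\[
f_+(x)=g(x)+\delta e^{x/a},\qquad f_-(x)=-\delta e^{x/a}
\]
define a funnel $U_\delta$. It contains the origin and lies within distance $3\delta$ of $H$.
\end{lemma}

\begin{proof}
Put $h=\delta e^{x/a}$, so that $h'=h/a$. On $[-a,a]$ we have $h<3\delta$, and hence $|f_\pm|<a$ by (b). On $[0,a]$ we have $f_+''>0>f_-''$, and the convexity of $g$ gives $0\leq g\leq xg'\leq 2ag'$. Comparing with $s(x,g)=g'$ by means of (a), we get on $[0,a]$
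\begin{align*}
s(x,f_+)&\leq g'+\frac{h}{2a}<f_+',\\
s(x,f_-)&\geq g'-\frac{g+h}{2a}\geq-\frac{h}{2a}>f_-'.
\end{align*}
Thus all four inequalities \eqref{eq:fences} are strict on $[0,a]$, and so they persist on $(-\eta,a)$ for some $\eta\in(0,\delta]$.

Clearly $f_-(0)<0<f_+(0)$. A point of $U_\delta$ with $x\geq0$ is within $h<3\delta$ of $H$. For a point of $U_\delta$ with $x<0$, we have $|x|+|y|\leq\delta+\frac{\delta}{2}+\delta<3\delta$.
\end{proof}

\subsubsection{Removing funnels}

\begin{lemma}\label{lem:remove}
Assume that $z_0\in M$ and $\Delta(z_0)=\emptyset$, and let $V$ be given by Lemma~\ref{lem:V}. If a funnel $U$ satisfies $U\cap M\subset V$, then $U\cap M=\emptyset$.
\end{lemma}

\begin{proof}
We first show that the ray of a point $(x,y)\in U$ stays in $U$ until its abscissa reaches $a$. Let $0\leq t<a-x$. Since $t<2a$, property (a) shows that $y\mapsto y+ts(x,y)$ is strictly increasing on $[-a,a]$. Together with \eqref{eq:fences}, this gives
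\begin{equation}\label{eq:trap}
y+ts(x,y)<f_+(x)+ts(x,f_+(x))\leq f_+(x)+tf_+'(x)\leq f_+(x+t).
\end{equation}
Symmetrically, $y+ts(x,y)>f_-(x+t)$. Hence $(x+t,\,y+ts(x,y))\in U$.

Now let $S=M\setminus U$. This set is closed and contains $\Z$. Take $z\notin S$. If $z\notin M$, then $r(z)$ avoids $M$. Otherwise $z\in U\cap M\subset V$. In that case the part of $r(z)$ in $\{x<a\}$ lies in $U$, and the remaining part avoids $M$ by the choice of $V$. In both cases $r(z)\cap S=\emptyset$. By Theorem~\ref{thm:rays}, $S$ is invariant, and so $S=M$ by minimality.
\end{proof}

\section{Classification of boundary points}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
We use the notation of Section~\ref{sub:funnels}. If the statement fails, we can choose $a$ so small that $(\xi,g(\xi))\notin M$ for $0<\xi\leq a$.

We claim that $H$ meets $M$ only at the origin. Let $(x,y)$ be any other point of $H$. As $\xi$ runs from $0$ to $x$, the quantity $g(\xi)+(x-\xi)g'(\xi)$ runs from $0$ to $g(x)$, so it takes the value $y$. For such a $\xi$, the point $(x,y)$ lies on the associated ray of $(\xi,g(\xi))$. If $\xi>0$, this ray avoids $M$ by Theorem~\ref{thm:rays}. If $\xi=0$, then $(x,y)\notin M$ because $\Delta(z_0)=\emptyset$. This proves the claim.

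Let $V$ be given by Lemma~\ref{lem:V}. The compact set $H$ is disjoint from the closed set $M\setminus V$, so they are at positive distance. For small $\delta$, the funnel of Lemma~\ref{lem:exist} therefore satisfies $U_\delta\cap M\subset V$. Lemma~\ref{lem:remove} gives $U_\delta\cap M=\emptyset$. This is absurd, since $z_0\in U_\delta\cap M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The set $\Z$ has at most $p+q$ elements. By Proposition~\ref{prop:counts}, there are at most $2d$ singular points. The same proposition shows that $\mathfrak{T}_R$ consists of at most $p+q+1$ lines, with the singular points deleted, and of at most $2d^2$ further points.

Let $z\in\partial M$ lie in none of these three classes. Suppose that $z\in\IR^{\ast}$. When $\Delta^+(z)\neq\emptyset$, the conditions for bouncing and switch type are negations of each other. When $\Delta^+(z)=\emptyset$, the same is true of the two inflection types. Finally, if $z\notin\IR$, the only combination missing from the list is $\Gamma(z)=\Delta(z)=\emptyset$, and Theorem~\ref{thm:alternative} excludes it.
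\end{proof}

\section{Boundary arcs}\label{sec:arcs}

Propositions~4.7 and~5.5 of \cite{AHN+26} give more than the classification needs: they produce an arc of trajectory in $\partial M$. We show that this also follows from our lemmas. The first assertion below is contained in \cite[Proposition~A.2]{AHN+24}.

\begin{lemma}\label{lem:flow}
Suppose that an arc of trajectory leads from $z$ to $w$ in time $t>0$ and avoids $\Z$. If $w\in M$, then $z\in M$. If $w$ is an interior point of $M$, then so is $z$.
\end{lemma}

\begin{proof}
Near the arc and for small $\tau>0$, the map $\zeta\mapsto\zeta+\tau R(\zeta)$ has an inverse branch $\psi_\tau(u)=u-\tau R(u)+O(\tau^2)$. By Theorem~\ref{thm:rays}, it sends points of $M$ to points of $M$. By the convergence of Euler's method, the $n$-th iterate of $\psi_{t/n}$ at $w$ tends to $z$. This proves the first assertion. The second follows because the flow is a local homeomorphism.
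\end{proof}

\subsection{Local arcs}

\begin{proposition}
Let $z_0\in M\setminus\Z$ satisfy $\Delta(z_0)=\emptyset$. Then an initial arc of $\gamma^+_{z_0}$ lies in $\partial M$. If moreover $z_0\notin\IR$, then $M$ coincides near $z_0$ with the set $\{y\geq g(x)\}$, in the coordinates of Section~\ref{sub:funnels}.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:alternative} and Lemma~\ref{lem:flow}, we may choose $a$ so that the graph of $g$ over $[-a,a]$ lies in $M$. Since $\Delta(z_0)=\emptyset$, the point $z_0$ is not interior to $M$. By Lemma~\ref{lem:flow}, neither is any later point of the graph. This proves the first assertion.

If $z_0\notin\IR$, then $g''(0)\neq0$, and we may also assume that $g''>0$ on $[-a,a]$. The ray of a point close to the origin and above the graph passes below $(a,g(a))$. It therefore crosses the graph, and the point belongs to $M$.

Next, take a point of $H$ strictly below the graph. Its backward trajectory stays below the graph, so it meets $r(z_0)\setminus\{z_0\}$, which avoids $M$. By Lemma~\ref{lem:flow}, the point is not in $M$. Now $U'_\delta=U_\delta\cap\{y<g(x)\}$ is a funnel, with $f_+=g$. By what we have just seen, $U'_\delta\cap M$ lies within $3\delta$ of the segment $[0,a]\times\{0\}$, and this segment meets $M$ only at the origin. Hence $U'_\delta\cap M\subset V$ for small $\delta$, and Lemma~\ref{lem:remove} gives $U'_\delta\cap M=\emptyset$.
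\end{proof}

\subsection{Straight arcs}

Finally, we check that $\partial M$ itself, and not only $\mathfrak{T}_R$, has no isolated points along an $R$-invariant line, apart from roots of $PQ$.

\begin{proposition}
Let $\Lambda$ be an $R$-invariant line, and let $J$ be a component of $\Lambda\setminus\Z$, oriented by the field. If $z\in J\cap\partial M$, then all later points of $J$ lie in $\partial M$. Consequently, $(\Lambda\cap\partial M)\setminus\Z$ is a finite union of non-degenerate intervals.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flow}, no later point of $J$ is interior to $M$. Suppose that one of them, $w$, is not in $M$. By the same lemma, $J\cap M$ has a last point $z_0$. The points of $J$ after $z_0$ are outside $M$, and their rays cover $r(z_0)\setminus\{z_0\}$, so this set avoids $M$. By Theorem~\ref{thm:alternative}, $\Delta(z_0)$ is nonempty, so it consists of the point at infinity of $r(w)$.

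Hence there are $u_n\in M$ and $t_n\to+\infty$ with $u_n/t_n\to R(w)$. Near $w$, the functions $R(\zeta)+(\zeta-u_n)/t_n$ converge uniformly to the non-constant function $R(\zeta)-R(w)$. By Hurwitz's theorem, they have zeros $\zeta_n\to w$. Then $u_n\in r(\zeta_n)$, so $\zeta_n\in M$. Thus $w\in M$, a contradiction.
\end{proof}

\begin{thebibliography}{AHN+26}

\bibitem[ABS]{ABS}
P.~Alexandersson, P.~Br\"and\'en and B.~Shapiro,
\emph{An inverse problem in P\'olya--Schur theory. I. Non-degenerate and degenerate operators},
arXiv:2404.14365.

\bibitem[AHN+24]{AHN+24}
P.~Alexandersson, N.~Hemmingsson, D.~Novikov, B.~Shapiro and G.~Tahar,
\emph{Linear first order differential operators and their Hutchinson invariant sets},
J. Differential Equations \textbf{391} (2024), 265--320.

\bibitem[AHN+26]{AHN+26}
P.~Alexandersson, N.~Hemmingsson, D.~Novikov, B.~Shapiro and G.~Tahar,
\emph{On boundary points of minimal continuously Hutchinson invariant sets},
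Arnold Math. J. \textbf{12} (2026), no.~2, doi:10.56994/ARMJ.012.002.001; arXiv:2406.10963.

\bibitem[HW]{HW}
J.~H.~Hubbard and B.~H.~West,
\emph{Differential Equations: A Dynamical Systems Approach. Ordinary Differential Equations},
Texts in Applied Mathematics \textbf{5}, Springer, 1991.

\bibitem[ST]{ST}
B.~Shapiro and G.~Tahar,
\emph{Inflection curves of rational vector fields},
arXiv:2605.28266.

\end{thebibliography}

\end{document}
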